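\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\opt}{\textnormal{\textsc{opt}}}
\DeclareMathOperator{\loss}{loss}

\title{Sharp Bounds for Application-Controlled Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In application-controlled caching, proposed by Cao, Felten and Li, $P$ processes with disjoint sets of pages share a cache of size $k$. Each process knows its own future requests, but an adversary decides how the processes are interleaved. Barve, Grove and Vitter showed in 1995 that for $P\le k+1$, the best randomized competitive ratio lies between $H_{P-1}$ and $2H_{P-1}+2$, where $H_m$ is the $m$-th harmonic number.

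We close this factor-two gap. For every $k\ge 2P-1$ the optimal ratio is exactly $H_P$, and for smaller caches our upper bound is within $1/P$ of optimal. The algorithm divides the cache among the processes without using any information about the future. A wrong eviction by a process costs that process at most one extra miss, and costs the others nothing. The same method gives sharp bounds in two neighboring models. With strong lookahead $\ell$, we improve Albers's ratio of $2H_{k-\ell}$ to $H_{k-\ell}+4$, which is optimal up to the additive constant. When processes may share pages, the optimal ratio is $(\frac12+o(1))\log_2 k$ for two processes, and $(1+o(1))\ln k$ as both $P$ and $k$ grow.
\end{abstract}

\section{Introduction}

An \emph{online caching} (or \emph{paging}) algorithm serves a stream of page requests from a cache with room for $k$ pages, and pays for each page that it loads. Its quality is measured by its competitive ratio against the best offline algorithm. When nothing is known about the future, the optimal ratios are known exactly. The deterministic ratio is $k$ \cite{ST85}. For randomized algorithms, Fiat et al.\ \cite{Fiat91} proved a lower bound of $H_k=1+\frac12+\dots+\frac1k$ and an upper bound of $2H_k$, and McGeoch and Sleator \cite{MS91} then showed that $H_k$ is the truth.

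Many programs, however, know a good deal about their own future. A database scan or a numerical routine can list its accesses in advance. What it cannot know is how they will be interleaved with the accesses of other programs using the same cache. Cao, Felten and Li \cite{CFL94} proposed \emph{application-controlled caching} for this situation: the operating system kernel decides which of $P$ processes must give up a page, and that process decides which page to give up. Their deterministic strategy is $(2P+2)$-competitive. Barve, Grove and Vitter showed that randomization helps exponentially.

\begin{theorem}[\cite{BGV00}]\label{thm:bgv}
There is a randomized $(2H_{P-1}+2)$-competitive algorithm for application-controlled caching. No randomized algorithm has a ratio below $\min(H_{P-1},H_k)$.
\end{theorem}

The model, also called \emph{interleaved caching}, has since been extended to shared pages \cite{KR12}, access graphs \cite{KPSV20} and weighted pages \cite{BCKPV22}. These works determine randomized ratios up to constant factors. To our knowledge, the factor of two in Theorem~\ref{thm:bgv} has remained open. Our main result removes it, and shows that neither bound in Theorem~\ref{thm:bgv} is the exact answer.

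\begin{theorem}\label{thm:main}
There is a randomized algorithm for application-controlled caching whose expected cost is at most $H_{\min(P,k)}\cdot\opt$ on every input. If $k\ge 2P-1$, then no randomized algorithm has a competitive ratio below $H_P$.
\end{theorem}

So the ratio is $H_P$ whenever the cache has about two slots per process or more. Combined with Theorem~\ref{thm:bgv}, our upper bound is also exact for $k\le P-1$. For $P\le k\le 2P-2$ we do not find the exact value, but it lies between $H_P-1/P$ and $H_P$.

A second concern of \cite{CFL94,BGV00} is fairness, since a process that misjudges its future should not harm the others. Our algorithm has this property in a strong form. The kernel only announces a quota for each process, and it computes the quotas from past requests and its own coins. Call an eviction a \emph{mistake} if the process could instead have evicted a page whose next request is strictly later.

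\begin{theorem}\label{thm:fair}
Under the algorithm of Theorem~\ref{thm:main}, the choices of one process have no effect on the quotas or on the misses of other processes. If process $i$ makes $M_i$ mistakes, then it has at most $B_i+M_i$ misses, where $B_i$ depends only on the input and the kernel's coins, and
$$\mathbb{E}\Big[\sum_{i=1}^P B_i\Big]\le H_{\min(P,k)}\cdot\opt .$$
\end{theorem}

A similar factor of two appears in another classical model of partial knowledge. An algorithm with \emph{strong lookahead} $\ell$ sees the upcoming requests until $\ell$ further distinct pages have appeared. For $\ell\le k-2$, Albers \cite{Albers97} gave a $2H_{k-\ell}$-competitive algorithm and a lower bound of $H_{k-\ell}$. We show that her lower bound is right up to an additive constant.

\begin{theorem}\label{thm:look}
For $1\le\ell\le k-2$, there is a randomized algorithm with strong lookahead $\ell$ whose expected cost is at most $(H_{k-\ell}+4)\cdot\opt$.
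\end{theorem}

Finally, we let different processes request the same pages. Katti and Ramachandran \cite{KR12} determined the ratios in this model up to constant factors. Their randomized lower bound has leading term $\frac12\log_2k\approx0.72\ln k$, while $H_k\approx\ln k$ can be achieved with no knowledge of the future. It turns out that each of these constants is correct at one end of the range of $P$.

\begin{theorem}\label{thm:shared}
Suppose that processes may share pages. For $P=2$, there is a randomized algorithm with competitive ratio $1+\frac12\lceil\log_2k\rceil$. For every fixed $P\ge2$, every randomized algorithm has ratio at least
$$(1-o(1))\,\frac{H_P-1}{\ln P}\,\ln k\qquad\text{as }k\to\infty.$$
Hence the optimal ratio is $(\frac12+o(1))\log_2k$ for $P=2$, and $(1+o(1))\ln k$ as $\min(P,k)\to\infty$.
\end{theorem}

The leading constant for a fixed $P\ge3$ remains open.

\subsection{Roadmap}

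Section~\ref{sec:prelim} defines the models, and Section~\ref{sec:tech} explains the ideas behind the proofs and their relation to earlier work.

Section~\ref{sec:chains} sets up a family of algorithms whose cost is $\opt$ plus the cost of at most $\opt$ simple selection problems. Section~\ref{sec:app} uses this family to prove Theorem~\ref{thm:fair} and the upper bound of Theorem~\ref{thm:main}. Sections~\ref{sec:look} and~\ref{sec:shared} give the algorithms for lookahead and for shared pages.

Both lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical caching}

The input is a sequence of pages $\sigma=(z_1,\dots,z_n)$. Starting from $C_0=\emptyset$, an algorithm chooses caches $C_t$ with $z_t\in C_t$ and $|C_t|\le k$. Its cost is $\sum_t|C_t\setminus C_{t-1}|$. It is standard that loads can be postponed until the page is requested, and evictions until the slot is needed, without raising the cost or requiring more information. So we allow algorithms to load and evict early.

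We write $\opt$ for the minimum cost on $\sigma$. It is attained by \emph{Belady's rule}, which on a miss with a full cache evicts a page whose next request is latest \cite{Belady66}. A page that is never requested again has next request $\infty$. A randomized algorithm is $\alpha$-competitive if its expected cost on every input is at most $\alpha\cdot\opt$ plus a constant independent of the input. The input is fixed before the algorithm tosses its coins.

It will be useful to distinguish different requests for the same page.

\begin{definition}
Each time $s$ is an \emph{item}, whose page is $z_s$. The item \emph{expires} at the next request for $z_s$, and it is \emph{live} from time $s$ until it expires.
\end{definition}

Each page has at most one live item, and at most one item expires at each time.

\subsection{Knowledge of the future}

In \emph{application-controlled caching}, process $i\in[P]$ has a request sequence $\sigma^i$, and $\sigma$ is an interleaving of $\sigma^1,\dots,\sigma^P$. The interleaving is revealed online, and each request is labeled with the process that issued it. Different processes use disjoint sets of pages, so every page and every item has an \emph{owner}. In our algorithm, process $i$ knows only $\sigma^i$ and the kernel knows only the past. Our lower bound holds even for algorithms that are given all of $\sigma^1,\dots,\sigma^P$.

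In the model with \emph{shared pages} \cite{KR12}, the sets of pages may overlap, and the algorithm is given all $P$ sequences.

In the model with \emph{strong lookahead} $\ell$ \cite{Albers97}, there are no processes. At time $t$ the algorithm sees the shortest segment $z_t,\dots,z_{t'}$ that contains $\ell+1$ distinct pages, or the rest of the input if there is no such segment.

\subsection{Random orderings}

Harmonic numbers enter our upper bounds through the following standard fact.

\begin{lemma}\label{lem:harmonic}
Let $Q_0\supseteq Q_1\supseteq\dots\supseteq Q_m$ be fixed nonempty subsets of a finite set, and order that set uniformly at random. The expected number of $j$ for which $Q_{j-1}$ and $Q_j$ have different first elements is at most $H_{|Q_0|}-1$.
\end{lemma}

\begin{proof}
The first element of $Q_{j-1}$ lies outside $Q_j$ with probability $(|Q_{j-1}|-|Q_j|)/|Q_{j-1}|$, which is at most $H_{|Q_{j-1}|}-H_{|Q_j|}$. Sum over $j$.
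\end{proof}

\section{Our techniques and related work}\label{sec:tech}

Suppose first that there are only $k+1$ pages, so that one page is missing from the cache. The natural strategy, which underlies \cite{BGV00}, is to choose a random process and leave out the page that it needs last. When that page is requested, the process has used all of its pages, and we choose again among the remaining processes. This costs about $H_P$ for each miss of the optimum. To handle more pages, the algorithms of \cite{BGV00} and \cite{Albers97} work in marking phases. The factor of two comes from there: the number of new pages in the phases determines $\opt$ only up to that factor.

We replace marking phases by the nested structure in the Partition algorithm of McGeoch and Sleator \cite{MS91}. Each miss of the optimum creates a vacancy, which must be placed on a page from a shrinking pool, and older vacancies choose first. Yan and Gan \cite[Section~2.4]{YG26} state this shrinking-list view of Partition explicitly, and use it to study how much randomness ordinary caching needs. Section~\ref{sec:chains} is a self-contained version of this known structure. We call the vacancies \emph{chains}, since each one accounts for a run of evictions set off by a single miss. Accounting for cost chain by chain was used for caching with predictions by Lykouris and Vassilvitskii \cite{LV18}, and for a non-marking algorithm by Rohatgi \cite{Rohatgi20}.

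Our contribution is to combine this structure with knowledge of the future. For application-controlled caching, each chain ranks the processes at random and stays with the first one that still has a page in its pool. Older chains may take its page many times, but it is charged for a miss only when it changes process. Moreover, the process of each chain can be found by counting, without knowing which pages the chains occupy. This separates the division of the cache from the choice of pages, and gives Theorem~\ref{thm:fair}.

For lookahead, the difficulty is that the visible requests may be for new pages, and then they do not shrink any pool. We show that a pool can stay much larger than $k-\ell$ only if many chains are born at about the same time. In that case the pools of these chains overlap so heavily that the average cost per chain is constant.

For two processes with shared pages, we reduce the choice of a page to the choice of a point in a shrinking interval. Bisecting an interval is familiar from caching on access graphs \cite{BIRS95}. We bisect with a randomly shifted dyadic grid, and show that each scale is paid for with probability at most $1/2$.

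The lower bounds use the elimination argument of \cite{Fiat91}. The additional work is to realize it with request sequences that are announced in advance, so that all of the randomness is in the interleaving.

\section{Chain-based algorithms}\label{sec:chains}

\paragraph{Algorithm description} A \emph{chain-based algorithm} maintains a set $S$ of live items, called the \emph{support}, and a list of \emph{open chains}. Both are initially empty. An open chain $c$ has a birth time $b_c$ and \emph{holds} one item of its \emph{pool}
$$A_c=\{s\in S: s<b_c\}\setminus\{\text{items held by open chains older than }c\}.$$
The cache consists of the pages of those items of $S$ that are not held. The request at time $t$ is \emph{fresh} if its page has no item in $S$. Every request is processed in three steps.

\begin{enumerate}
\item If the request is not fresh, remove the expiring item from $S$. If it is fresh and the cache is full, open a chain with birth time $t$. In all cases, add item $t$ to $S$.
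\item Go through the open chains from oldest to youngest. A chain whose item is still in its pool keeps it. Any other chain \emph{picks} an item of its pool.
\item If some pool has exactly one element, let $c$ be the youngest chain with such a pool. \emph{Close} $c$ and all older open chains, and delete their items from $S$.
\end{enumerate}

The only freedom is in the picks. We write $A_c(t)$ for the pool of $c$ when its turn comes in Step~2 at time $t$. A chain suffers a \emph{loss} when it is open and the item it holds expires. Having its item taken by an older chain is not a loss. Let $\loss(c)$ be the number of losses of $c$.

\paragraph{Algorithm analysis} We first check that the steps can be carried out.

\begin{claim}\label{claim:defined}
Pools are nonempty in Step~2. Step~3 does not change the pool of a chain that stays open, and such a pool has at least two elements. The initial pool of a chain consists of the $k$ items of the previous cache. After time $t$, the cache contains $z_t$ and has at most $k$ pages. The support and the births and closings up to time $t$ are determined by $z_1,\dots,z_t$, whatever the picks.
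\end{claim}

\begin{proof}
We use induction on time, and within Step~2 on the order of the chains. The open chains older than $c$ hold distinct items of $S$ that are smaller than $b_c$. So
\begin{equation}\label{eq:size}
|A_c|=|\{s\in S:s<b_c\}|-|\{\text{open chains older than }c\}|.
\end{equation}
This number does not depend on the picks. For an existing chain it was at least two, and Step~1 lowers it by at most one. On a fresh request, the existing pools and held items do not change, so the pool of a new chain is the previous cache.

In Step~3, the closed chains together hold all of $\{s\in S:s<b_c\}$, by~\eqref{eq:size}. So the deleted set does not depend on the picks. The deleted items were already excluded from the younger pools, which have at least two elements by the choice of $c$.

Finally, the size of the cache is $|S|$ minus the number of open chains. It grows by one on a fresh request when the cache is not full, and otherwise stays the same. Item $t$ is in no pool at time $t$, so $z_t$ is in the cache.
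\end{proof}

\begin{claim}\label{claim:shrink}
Suppose that an open chain holds item $x$ after time $t-1$, and that $x$ does not expire at time $t$. Then after Step~2 at time $t$, the same chain or an older one holds $x$. Consequently $A_c(t)\subseteq A_c(t-1)$ for every chain $c$ that is open after time $t-1$.
\end{claim}

\begin{proof}
Unless an older chain takes $x$, it stays in the pool of its holder, who keeps it. For the second statement, no item smaller than $b_c$ is ever added to $S$ after $c$ is born. An item excluded from $A_c(t-1)$ because an older chain held it has either left $S$ or is still held by an older chain.
\end{proof}

\begin{lemma}\label{lem:cost}
The number of fresh requests is $\opt$, so there are at most $\opt$ chains. A chain-based algorithm loads a page only when it is requested, and its cost is
$$\opt+\sum_c\loss(c).$$
\end{lemma}

\begin{proof}
By Claim~\ref{claim:shrink}, a held item never returns to the cache. So only $z_t$ can be loaded at time $t$, and it is loaded exactly when the request is fresh or causes a loss.

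It remains to count the fresh requests. They do not depend on the picks, so we may let every chain pick an item of its pool that expires last. This item is still last as the pool shrinks. Before each request the pool contains a second live item, so there are no losses. Then no chain ever changes its item, because the oldest chain to do so at a given time would have suffered a loss. Thus the algorithm misses exactly on the fresh requests, and when the cache is full it evicts a page whose next request is latest. This is Belady's rule, whose cost is $\opt$.
\end{proof}

In all of our algorithms, each chain has an independent random seed, and its picks depend only on the input, its seed and its pools. The pools of $c$ are then determined by the input and the seeds of older chains. \emph{When we analyze $c$, we condition on these older seeds.} Its pools become a fixed decreasing sequence of nonempty sets, and its own seed keeps its distribution.

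\section{Application-controlled algorithm}\label{sec:app}

Let the seed of chain $c$ be a uniformly random ordering $\pi_c$ of the processes.

\begin{definition}
The \emph{host} of $c$ is the first process in $\pi_c$ that owns an item of $A_c$. A run of a chain-based algorithm is \emph{compliant} if every pick of a chain is an item owned by its host.
\end{definition}

Since pools shrink, the host does not change while a chain keeps its item. So in a compliant run, every open chain always holds an item of its host. The number of items of process $i$ in $A_c$ is therefore
\begin{equation}\label{eq:count}
|\{s\in S:s<b_c,\ i\text{ owns }s\}|-|\{\text{open chains older than $c$ with host }i\}|.
\end{equation}
By Claim~\ref{claim:defined} and~\eqref{eq:count}, the hosts can be computed online, from oldest to youngest, using only the requests and the seeds. In particular, all compliant runs with the same seeds have the same hosts.

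\paragraph{Algorithm description} In the algorithm \textsc{quota}, the kernel maintains the support, the open chains and their hosts. It does not pick any items. After processing request $t$, it gives process $i$ the quota
$$q_i(t)=|\{s\in S: i\text{ owns }s\}|-|\{\text{open chains with host }i\}|.$$
The requesting process adds $z_t$ to its part of the cache if necessary. A process that is over its quota evicts one of its pages other than $z_t$. It is meant to choose a page whose next request is latest, which it can do from its own sequence. Any other choice is a mistake.

\paragraph{Algorithm analysis} The quotas are feasible because every compliant run attains them.

\begin{claim}
The quotas are nonnegative and sum to at most $k$, and the requesting process has a positive quota. At each time, one eviction is enough for a process to meet its quota.
\end{claim}

\begin{proof}
In any compliant run, $q_i(t)$ is the number of cached pages of process $i$ after time $t$. This proves the first sentence. In such a run the size of the cache never falls, and only $z_t$ can be loaded. So at most one page leaves, and only if $z_t$ enters. Hence the quota of the requesting process does not fall, and every other quota falls by at most one.
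\end{proof}

Fix the seeds. Let $B_i$ be the minimum offline cost of serving the requests of process $i$ with at most $q_i(t)$ pages at each time $t$. It depends only on the input and the seeds.

\begin{lemma}\label{lem:quotas}
$\mathbb{E}\big[\sum_iB_i\big]\le H_{\min(P,k)}\cdot\opt$.
\end{lemma}

\begin{proof}
Consider the compliant run in which each chain picks, among the items of its host in its pool, one that expires last. This run obeys the quotas, so its cost is at least $\sum_iB_i$.

Suppose that chain $c$ has host $i$ and suffers a loss at time $t$. Since pools shrink, its item expires last among the items of $i$ in $A_c(t-1)$. But every other item of $A_c(t-1)$ expires after time $t$. So the held item was the only item of $i$ in the pool, and the host changes at time $t$.

The sets of processes that own an item of $A_c(t)$ form a decreasing sequence of nonempty sets, independent of $\pi_c$. The first has at most $\min(P,k)$ elements. By Lemma~\ref{lem:harmonic},
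$$\mathbb{E}[\loss(c)]\le H_{\min(P,k)}-1 .$$
Lemma~\ref{lem:cost} now gives the result.
\end{proof}

The next lemma compares the actual choices of a process with $B_i$. We defer its proof to Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
If process $i$ makes $M_i$ mistakes, then it has at most $B_i+M_i$ misses.
\end{lemma}

The kernel never looks at the evictions, and the processes manage disjoint parts of the cache. So no process can affect the quotas or the misses of another. Together with the two lemmas, this proves Theorem~\ref{thm:fair} and the following bound, whose mistake-free case is the upper bound of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:quota}
The expected cost of \textsc{quota} is at most $H_{\min(P,k)}\cdot\opt+\mathbb{E}\big[\sum_iM_i\big]$.
\end{theorem}

\begin{remark}
Suppose that each process only has a predicted expiry time for each of its items, and evicts according to these predictions. Following \cite{BCKPV22}, call an item a \emph{surprise} if another item of the same process expires strictly later but was predicted to expire no later. Every mistake evicts a surprise, and no item is evicted twice. With $\epsilon$ surprises, the expected cost is therefore at most $H_P\cdot\opt+\epsilon$. The bound in \cite{BCKPV22} is $O(\log P\cdot\opt+P\epsilon)$, although it also allows a different page weight for each process.
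\end{remark}

\subsection{Proof of the single-process lemma}\label{sec:local}

Belady's rule is known to remain optimal when the cache size varies \cite{Peserico19}. We give a direct argument that also accounts for mistakes.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
For any set $X$ of pages of process $i$, let $V_t(X)$ be the minimum cost of serving its requests after time $t$ within its quotas, starting from $X$. Thus $V_0(\emptyset)=B_i$ and $V_n=0$. We use two properties.
\begin{enumerate}
\item[(i)] $V_t(X)\le V_t(Y)+|Y\setminus X|$ for all $X$ and $Y$.
\item[(ii)] If $a,b\notin X$ are distinct and the next request for $a$ is no later than the next request for $b$, then $V_t(X\cup\{a\})\le V_t(X\cup\{b\})$.
\end{enumerate}
For (i), start from $X$ and follow an optimal schedule for $Y$. For (ii), take an optimal schedule for $X\cup\{b\}$. Let $\tau$ be the next request for $a$, or $n$ if there is none. In each cache from time $t$ through $\tau$ that contains $b$ but not $a$, replace $b$ by $a$. The schedule stays feasible, since $b$ is not requested in $(t,\tau]$. If $a$ is requested at $\tau$, then the cache at $\tau$ is unchanged. Up to time $\tau$, the new caches meet $\{a,b\}$ in one of the nested sets $\emptyset$, $\{a\}$, $\{a,b\}$, with the same size as before. So the number of loads of $a$ and $b$ equals the total increase of this size, and the old schedule paid at least that much.

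Now let $X$ be the cache of the process before time $t$. Let $X^+=X\cup\{z_t\}$ if it issues request $t$, and $X^+=X$ otherwise. Let $Y$ be the cache at time $t$ in a schedule attaining $V_{t-1}(X)$, and put $Y'=Y\cap X^+$. By (i),
$$V_{t-1}(X)=|X^+\setminus X|+|Y\setminus Y'|+V_t(Y)\ge|X^+\setminus X|+V_t(Y').$$
Let $X^*$ be any cache that the process can reach at time $t$ without a mistake. We claim that $V_t(X^*)\le V_t(Y')$. If no eviction is needed, then $X^*=X^+\supseteq Y'$ and (i) applies. Otherwise $Y'\subseteq X^+\setminus\{a\}$ for some $a\in X^+$ other than $z_t$, while $X^*=X^+\setminus\{b\}$ for a page $b$ requested no earlier than $a$. Then (ii) and (i) give $V_t(X^*)\le V_t(X^+\setminus\{a\})\le V_t(Y')$.

A mistake leads to a cache that differs from $X^*$ in one page, which raises $V_t$ by at most one. So the actual new cache $X'$ satisfies
$$|X^+\setminus X|+V_t(X')\le V_{t-1}(X)+\mathbf{1}[\text{mistake at time }t].$$
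Summing over $t$ proves the lemma.
\end{proof}

\section{Algorithm with lookahead}\label{sec:look}

Put $d=k-\ell\ge2$. Divide the input into \emph{blocks}, each of which is a shortest segment with $\ell+1$ distinct pages. The last block may have fewer. An algorithm with strong lookahead $\ell$ sees a whole block when its first request arrives.

\paragraph{Algorithm description} The algorithm \textsc{block} simulates a chain-based \emph{reference run}. In this run, chain $c$ orders the items $1,\dots,b_c-1$ uniformly at random and always holds the first item of its pool. Let $S_t$ be the support after time $t$.

At the start of a block $(u,v]$, we simulate the reference run through time $v$. For each chain $c$ born by then, let $f_c$ be the item that it holds after time $v$, or the item that it held on closing if it has closed. For $u\le t\le v$, define
$$D_t=S_t\setminus\{f_c: c\text{ is open after time }t\}.$$
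At each time $t\in(u,v]$, the cache of \textsc{block} consists of the pages of $D_t$. In other words, each chain goes directly to the item on which it will finish the block.

\paragraph{Algorithm analysis} If $c$ is open after time $t$, then $f_c\in A_c(t)$ because pools shrink. So $f_c\in S_t$ and $f_c<t$. The items $f_c$ are distinct, since open chains hold distinct items and the item of a closed chain is deleted. Hence $D_t$ contains item $t$ and has the same size as the reference cache, so the algorithm is feasible. At the end of each block the two caches agree.

Say that chain $c$ is \emph{charged} in block $(u,v]$ if it is open after time $u$, and the item that it holds then differs from $f_c$ and expires during the block. A charged chain changes its item during the block. No item is involved in two charges.

\begin{claim}\label{claim:charges}
The cost of \textsc{block} is at most $\opt$ plus the number of charges.
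\end{claim}

\begin{proof}
We bound the cost of a block by moving from the reference cache at time $u$ to $D_u$, and then through $D_{u+1},\dots,D_v$.

An item $x$ loaded in the first move is held by some chain $c$ after time $u$, and is not $f_{c'}$ for any chain $c'$ open at that time. If $x$ did not expire in the block, then by Claim~\ref{claim:shrink} it would be held by $c$ or an older chain until the block ended or its holder closed. It would then be one of these $f_{c'}$. So $x$ expires in the block, and $c$ is charged.

For $t\in(u,v]$, the only item of $D_t\setminus D_{t-1}$ is $t$, since $f_c$ leaves the support when $c$ closes. Suppose that request $t$ is not fresh, and let $x\in S_{t-1}$ be the expiring item. Every chain $c$ open after time $t-1$ has $f_c\in A_c(t)$, so $f_c\ne x$. Hence $x\in D_{t-1}$ and nothing is loaded. The fresh requests cost at most $\opt$ in total, by Lemma~\ref{lem:cost}.
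\end{proof}

Let $m_r$ be the number of chains born in block $r$. These chains receive no charges in block $r$, and at most $m_r$ charges in block $r+1$. Let $L_r$ be the number of charges that they receive later.

\begin{lemma}\label{lem:late}
$\mathbb{E}[L_r]\le(H_d+0.1)\,m_r+1.5\,m_{r+1}$.
\end{lemma}

\begin{proof}
We may assume that block $r+2$ exists and that some chain born in block $r$ is open at the end of block $r+1$. Let $U$ be the union of the pools of all such chains at that moment.

The support then has $k$ items plus one for each open chain. It contains the $\ell+1$ live items from block $r+1$: deleting one of them would require closing a chain born after it, and with it all chains of block $r$. These $\ell+1$ items are not in $U$. The items held by open chains born before block $r$ are different from them, and are not in $U$ either. Therefore
$$|U|\le k+m_r+m_{r+1}-(\ell+1)<N,\qquad\text{where }N=d+m_r+m_{r+1}.$$
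The charges counted by $L_r$ involve distinct items of $U$, so $L_r\le N$. Also, Lemma~\ref{lem:harmonic} applied to the pools of each chain from this moment on gives $\mathbb{E}[L_r]\le m_r(H_N-1)$. Note that $N$ is not random.

If $m_r+m_{r+1}\le2d$, we use the second bound, with $H_N-1\le H_d+\ln3-1\le H_d+0.1$. Otherwise we use the first, with $N\le1.5(m_r+m_{r+1})$ and $1.5\le H_d$.
\end{proof}

Since $\sum_rm_r\le\opt$, Claim~\ref{claim:charges} and Lemma~\ref{lem:late} bound the expected cost of \textsc{block} by $(1+1+H_d+1.6)\,\opt$. This proves Theorem~\ref{thm:look}.

\section{Algorithm for shared pages}\label{sec:shared}

We now consider two processes whose pages may overlap. Put $D=\lceil\log_2k\rceil$. The \emph{level} of a positive integer is the largest $v$ such that $2^v$ divides it. Every nonempty finite interval of positive integers has a unique element of highest level, because between two integers of the same level lies one of higher level.

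\paragraph{Algorithm description} The algorithm \textsc{dyadic} is chain-based. When chain $c$ is born, each process orders the $k$ items of its pool by the first occurrence of their pages in the rest of that process's sequence. Pages that do not occur come last, in any order. The \emph{position} of an item is its rank in the order of process~1. The seed of $c$ is a uniformly random shift $U\in\{0,\dots,2^D-1\}$.

Let $I(t)$ be the smallest interval of integers that contains the positions of all items of $A_c(t)$. The \emph{threshold} $\theta(t)$ is the element of $I(t)$ for which $\theta(t)+U$ has the highest level. When $c$ must pick at time $t$, it considers the items of its pool with position at least $\theta(t)$, and takes the one that is last in the order of process~2.

\paragraph{Algorithm analysis} Let $T$ be the number of distinct thresholds over the life of $c$.

\begin{claim}
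$\loss(c)\le T-1$.
\end{claim}

\begin{proof}
Suppose that an item picked with threshold $\theta$ causes a loss at time $t$. If process~1 issued the request, then all items of smaller position have expired, so $I(t)$ lies strictly to the right of $\theta$. If process~2 issued it, then all items considered for that pick have expired, so $I(t)$ lies strictly to the left of $\theta$. Either way, $\theta$ is never the threshold from time $t$ on. So different losses have different thresholds, and none of them is the final one.
\end{proof}

\begin{claim}
$\mathbb{E}[T]\le1+D/2$.
\end{claim}

\begin{proof}
The intervals $I(t)$ are nested and independent of $U$. Distinct shifted thresholds have distinct levels. At most one has level $D$ or more, since $k\le2^D$. Fix $0\le v<D$. By refining the nested family, we can choose an interval $J$ of exactly $2^v$ integers, independent of $U$, that is comparable under inclusion with every $I(t)$.

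The interval $J+U$ contains exactly one multiple of $2^v$. If $\theta(t)+U$ has level $v$, then it is the only multiple of $2^v$ in $I(t)+U$. One of the two intervals contains the other, so these multiples coincide. Thus level $v$ can occur only if the multiple of $2^v$ in $J+U$ is an odd multiple. Replacing $U$ by $U+2^v$ modulo $2^D$ flips this parity, so the probability is $1/2$. Now sum over $v$.
\end{proof}

By the two claims, $\mathbb{E}[\loss(c)]\le D/2$. Lemma~\ref{lem:cost} gives the upper bound of Theorem~\ref{thm:shared}.

\begin{theorem}
The expected cost of \textsc{dyadic} is at most $\big(1+\frac12\lceil\log_2k\rceil\big)\cdot\opt$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Both constructions use $k+1$ pages, fixed sequences $\sigma^1,\dots,\sigma^P$, and a random interleaving made of $R$ \emph{rounds}. We bound the expected online cost from below and $\opt$ from above, and let $R\to\infty$ to remove the additive constant. Each round contains \emph{stages} of the following kind.

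\begin{claim}\label{claim:stage}
Suppose that the past determines $j$ disjoint sets of pages. The next stage chooses one of them uniformly at random, and requests all pages of the chosen set and all pages outside the $j$ sets. Then every online algorithm pays at least $1/j$ in expectation during the stage.
\end{claim}

\begin{proof}
Some page is missing from the cache just before the stage, and the stage requests it with probability at least $1/j$.
\end{proof}

\subsection{Disjoint pages}

\begin{theorem}\label{thm:lbdisjoint}
If $k\ge2P-1$, then every randomized algorithm for application-controlled caching has competitive ratio at least $H_P$.
\end{theorem}

\begin{proof}
The case $P=1$ is trivial, so let $P\ge2$. Divide the $k+1$ pages among the processes so that each gets at least two. A \emph{sweep} of a process requests each of its pages once. The sequence $\sigma^i$ consists of $PR$ sweeps, alternately in increasing and decreasing order. So consecutive sweeps of a process end with different pages.

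For each round, draw an independent uniformly random ordering $\rho$ of the processes. The round has $P$ stages. In stage $j$, processes $\rho(1),\dots,\rho(j)$ perform one sweep each, in this order. After the last round, the processes finish their sequences one at a time. Claim~\ref{claim:stage} applies to stage $j$ with the page sets of the $P-j+1$ processes not yet chosen. So the expected online cost is at least $RH_P$.

Let $x_r$ be the last page requested in round $r$. Its owner sweeps only once in that round, so $x_r$ is not requested earlier in the round. Also $x_r\ne x_{r+1}$, because these pages either have different owners or end consecutive sweeps of one process. An offline algorithm can therefore leave $x_r$ out of the cache until the last request of round $r$, and then load it and evict $x_{r+1}$. While a process finishes its sequence at the end, it leaves out a page of another process. Hence $\opt\le k+R+P$.
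\end{proof}

Theorems~\ref{thm:quota} and~\ref{thm:lbdisjoint} together prove Theorem~\ref{thm:main}.

\subsection{Shared pages}

Here we run the elimination on each digit of a page name. The main issue is to keep requesting all other pages in the meantime, so that the online algorithm has no safe page to leave out.

Fix $P\ge2$ and positive integers $D,L$ with $LP^D\le k+1$, and put $N=P^D$. Divide the pages into $L$ \emph{banks}, each a copy of the set of strings $[P]^D$, and $k+1-LN$ extra pages. Process $i$ orders each bank lexicographically by the binary string
$$\big(\mathbf{1}[w_1\ne i],\dots,\mathbf{1}[w_D\ne i]\big),$$
breaking ties in a fixed way. For every prefix $v$ and every $i'\ne i$, the pages beginning with $vi$ precede those beginning with $vi'$ in this order.

A \emph{counter value} is a vector $u\in\{0,\dots,N\}^L$ with $u_1<N$. A \emph{$u$-pass} of process $i$ requests the extra pages and, for each $h$, the first $u_h$ pages of bank $h$ in the order of $i$. A \emph{segment} goes through all counter values in lexicographic order, and makes $K=L(D(P-1)+1)$ passes at each. The sequence $\sigma^i$ consists of $R$ segments, one for each round. Note that it never contains the last page of bank~1 in the order of $i$.

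To \emph{advance} a process to a later counter value $u$ means to let it run until just before its first $u$-pass. A round starts with all counters at zero, and treats the banks $h=1,\dots,L$ in turn. For bank $h$, start with the empty string $v$ and do the following.
\begin{enumerate}
\item Set $J=[P]$. The \emph{candidates} are the pages of bank $h$ that begin with $vi$ for some $i\in J$.
\item While $|J|>1$, run a stage. Remove a uniformly random $i$ from $J$. Advance process $i$ by raising coordinate $h$ of its counter to the rank of the last page beginning with $vi$ in its order. Then let every process make one pass at its current counter value.
\item Append the remaining element of $J$ to $v$. If $|v|<D$, return to Step~1.
\item Now $v$ names a single page $x_h$. Let $i$ be its first digit. Advance process $i$ by raising coordinate $h$ to the rank of $x_h$, and let it make one pass, the \emph{closing pass} of bank $h$.
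\end{enumerate}
After bank $L$, the processes finish their segments one at a time. There are $K$ stages and closing passes in a round, so no process runs out of passes at a counter value.

\begin{claim}\label{claim:cover}
Every advance is to a valid, later counter value. Each stage requests exactly the pages that are not candidates after the stage. During the treatment of bank $h$, the page $x_h$ is requested only in the closing pass.
\end{claim}

\begin{proof}
We maintain the following invariant between the stages of bank $h$. All counters are zero in the coordinates after $h$. The passes at the current counter values together cover the extra pages, all earlier banks, and exactly the non-candidates of bank $h$. This holds at the start of the round, and appending a digit to $v$ does not change the candidates.

Consider a stage that removes $i$. The pages beginning with $vi$ were candidates, so coordinate $h$ of process $i$ strictly increases. They precede all other candidates in the order of $i$. So the new value is less than $N$, no remaining candidate is requested, and the invariant is restored. If $h<L$, the advancing process goes through a counter value whose coordinates after $h$ all equal $N$, and so it requests every later bank. The passes that end the stage request all other non-candidates.

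In Step~4, the rank of $x_h$ exceeds the current coordinate by the invariant, and it is at most $P^{D-1}<N$. The advance stops before $x_h$ is requested. Afterwards bank $h$ is fully covered, which gives the invariant for bank $h+1$.
\end{proof}

\begin{theorem}\label{thm:lbshared}
If pages may be shared and $LP^D\le k+1$, then every randomized algorithm has competitive ratio at least
$$\frac{L}{L+P+1}\cdot D\,(H_P-1).$$
\end{theorem}

\begin{proof}
By Claims~\ref{claim:stage} and~\ref{claim:cover}, a stage that begins with $|J|=j$ costs at least $1/j$ in expectation. So each digit costs at least $H_P-1$, and each round at least $LD(H_P-1)$.

The offline algorithm keeps all pages but one. It leaves out $x_1$ from the start of the round until the closing pass of bank~1 begins. For $h\ge2$, it leaves out $x_h$ from the beginning of the closing pass of bank $h-1$ until the closing pass of bank $h$ begins. This is feasible by Claim~\ref{claim:cover}, and because the former pass requests no page of bank $h$.

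The rest of the round consists of $P+1$ stretches, in each of which a single process runs. In each stretch, the algorithm leaves out the page that this process never requests. Every change of the omitted page costs at most one, so $\opt\le k+R(L+P+1)$.
\end{proof}

For fixed $P$, take $L=\lceil\ln k\rceil$ and $D=\lfloor\log_P((k+1)/L)\rfloor$. Theorem~\ref{thm:lbshared} then gives a lower bound of $(1-o(1))(H_P-1)\log_Pk$, which for $P=2$ matches \textsc{dyadic}. The lower bound for $P$ processes also holds for more, since the additional processes can be idle. As $(H_P-1)/\ln P\to1$, and a ratio of $H_k$ is always achievable \cite{MS91}, the optimal ratio is $(1+o(1))\ln k$ when $\min(P,k)\to\infty$. This completes the proof of Theorem~\ref{thm:shared}.

\end{document}
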